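\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\HH{\mathbb{H}}
\newcommand\OO{\mathcal{O}}
\newcommand\fa{\mathfrak{a}}
\newcommand\im{\operatorname{im}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Lefschetz manifolds without the $L^2$ Lefschetz property]{Examples of symplectically hyperbolic Lefschetz manifolds without the $L^2$ Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in every even dimension at least four, closed symplectically hyperbolic manifolds which have the strong Lefschetz property but not the $L^2$ Lefschetz property of Tan and Zhang. This settles in the negative the question whether the first property implies the second. In one family the universal cover carries $L^2$ harmonic forms below the middle degree. In another the manifolds are aspherical and carry no such forms, and yet there is no spectral gap. The smallest member of the latter family is a symplectic compactification of a Hilbert modular surface with the real cohomology ring of $S^2\times S^2$.
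\end{abstract}

\maketitle

\section{Introduction}

Gromov called a closed K\"ahler manifold hyperbolic if the lift of its K\"ahler form to the universal cover has a bounded primitive. He proved the following theorem.

\begin{theorem}[\cite{Gr}]\label{gromov}
Let $M$ be a K\"ahler hyperbolic manifold of real dimension $2n$. For $k\neq n$, zero is not in the spectrum of the Laplacian on $L^2$ $k$-forms on the universal cover $\widetilde M$. There are non-zero $L^2$ harmonic $n$-forms on $\widetilde M$, and $(-1)^n\chi(M)>0$.
\end{theorem}

The hypothesis makes sense without a complex structure. A closed symplectic manifold $(M,\omega)$ is \emph{symplectically hyperbolic} if the lift $\widetilde\omega$ of $\omega$ to $\widetilde M$ has a bounded primitive \cite{Po,Ke}. Gromov's proof uses the K\"ahler identities through the Lefschetz decomposition, so it is natural to look for a Lefschetz type assumption which can replace them.

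Two such assumptions have been studied. A closed symplectic manifold of dimension $2n$ has the \emph{strong Lefschetz property} if
\begin{equation}\label{SL}
[\omega]^{n-k}: H^k(M,\R)\longrightarrow H^{2n-k}(M,\R)
\end{equation}
is an isomorphism for all $k<n$. Tan, Wang and Zhou \cite{TWZ} used this property in their study of the sign of $\chi(M)$. Tan and Zhang \cite{TZ} work instead with the unreduced groups $H^k_{(2)}=\ker d_k/\im d_{k-1}$, where $d_k$ is the exterior derivative on $L^2$ $k$-forms on $\widetilde M$. We say that $M$ has the \emph{$L^2$ Lefschetz property} if
\begin{equation}\label{L2L}
\widetilde\omega^{\,n-k}: H^k_{(2)}\longrightarrow H^{2n-k}_{(2)}
\end{equation}
is an isomorphism for all $k<n$ with $n-k$ odd. This is condition (H2) of \cite{TZ}. A version for reduced cohomology had been introduced by Huang and Tan \cite{HT}.

Tan and Zhang proved that a symplectically hyperbolic manifold with the $L^2$ Lefschetz property satisfies $(-1)^n\chi(M)>0$. They also showed that a surface bundle can have this property without being strong Lefschetz. They left open the reverse implication \cite[Section 5.2]{TZ}: does a symplectically hyperbolic manifold with the strong Lefschetz property have the $L^2$ Lefschetz property? Theorem \ref{gromov} says that it does if it is K\"ahler.

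Our main result is that the answer is no for every $n\geq2$. The $L^2$ Lefschetz property imposes two requirements in degree $n-1$: there must be no $L^2$ harmonic forms, and zero must not lie in the essential spectrum. Theorem \ref{main1} shows that the second can fail while the first holds, even for aspherical manifolds. Theorem \ref{main2} shows that the first can fail too. As far as we know, no symplectically hyperbolic four-manifold violating the conclusion of Theorem \ref{gromov} has appeared before, with or without the strong Lefschetz property.

The idea is as follows. In suitable Darboux coordinates a cusp of a Hilbert modular surface lies at finite distance, and the K\"ahler form extends across a hypersurface at infinity. If the cusp is associated with a unit of norm $-1$, that hypersurface can be made one-sided, and adding it closes up the cusp. We apply this to Hilbert modular surfaces themselves, and to double covers of a product of curves having one cusp singularity. The operation creates no new first cohomology, which is how we keep the strong Lefschetz property. But the new hypersurface has solvable fundamental group, and this produces almost harmonic one-forms on the universal cover.

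The local model is not new. Its double cover is the exact symplectic manifold with two convex ends found by Geiges \cite{Ge} and Mitsumatsu \cite{Mi}, following McDuff \cite{Mc}. Its boundary was related to cusp singularities by Kasuya \cite{Ka}. The idea of capping off such ends to obtain closed manifolds goes back to Etnyre; see \cite{ABW}. Our use of an amenable hypersurface parallels the role of incompressible tori in the work of Lott and L\"uck \cite{LL} on three-manifolds. What we add is a choice of caps for which the result is both hyperbolic and strong Lefschetz.

We do not decide whether the inequality $(-1)^n\chi(M)>0$ itself holds for all symplectically hyperbolic strong Lefschetz manifolds. Theorem \ref{main2} does show that it cannot be proved by concentrating the $L^2$ cohomology in the middle degree.

Section \ref{cusps} constructs the two families of four-manifolds. Section \ref{spectrum} studies the effect of a closed-up cusp on the spectrum. Section \ref{examples} combines these results and passes to higher dimensions.

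\section{Symplectic four-manifolds with closed-up cusps}\label{cusps}

Let $F=\Q(\sqrt5)\subset\R$, with Galois conjugation $a\mapsto a'$. Its ring of integers $\OO=\Z[\epsilon]$, where $\epsilon=(1+\sqrt5)/2$, is a principal ideal domain. The units are $\pm\epsilon^j$, and $\epsilon\epsilon'=-1$. Let $\HH^2$ be the product of two upper half planes, with coordinates $z_i=x_i+\sqrt{-1}\,y_i$. Put $d^c=\sqrt{-1}(\bar\partial-\partial)$ and
\[
h=\frac1{y_1y_2},\qquad \lambda=d^c\log h=\frac{dx_1}{y_1}+\frac{dx_2}{y_2}.
\]
Then $d\lambda$ is the K\"ahler form of the product of the Poincar\'e metrics, and $\lambda$ has constant norm in that metric.

Let $\fa\subset\OO$ be a non-zero ideal and let $\eta=\epsilon^j$ with $j>0$ \emph{odd}. Let $A_0$ be the group of maps
\[
(z_1,z_2)\mapsto(\eta^{2m}z_1+a,\ \eta'^{\,2m}z_2+a'),\qquad m\in\Z,\ a\in\fa .
\]
It preserves $h$ and $\lambda$. We write $C_\delta=\{h<\delta\}/A_0$.

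\begin{definition}
A connected non-compact symplectic four-manifold $X$ is \emph{cusped} if it has finitely many ends, and each end has a neighbourhood symplectomorphic to $(C_\delta,c\,d\lambda)$ for some $\fa$, some odd $j$ and some $c,\delta>0$, the end corresponding to $h\to0$.
\end{definition}

\begin{lemma}\label{close}
A cusped manifold $X$ is the complement, in a closed symplectic manifold $M$, of disjoint closed connected hypersurfaces $Z_i$, one for each end. They have tubular neighbourhoods $N_i$ with $N_i\setminus Z_i=C_\delta$, and the following hold.
\begin{enumerate}
\item $N_i$ is aspherical, and $\pi_1(N_i)$ is a solvable group containing $\pi_1(C_\delta)=A_0$ with index two.
\item The form $\lambda$ extends smoothly to $N_i$, and $h$ extends, up to sign, to a fibre coordinate on $N_i$.
\item $H^1(M,\R)\to H^1(X,\R)$ is injective, and $\chi(M)=\chi(X)$.
\end{enumerate}
\end{lemma}

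\begin{proof}
Put $p_i=1/y_i$, so that $\lambda=p_1dx_1+p_2dx_2$ and $h=p_1p_2$. These formulas make sense on
\[
Q=\{(x_1,x_2,p_1,p_2)\in\R^4 : p_1>0\},
\]
where $d\lambda$ is symplectic and $\HH^2=\{h>0\}$. Let $A$ be the group generated by the translations $(x_1,x_2)\mapsto(x_1+a,x_2+a')$, $a\in\fa$, and by
\[
(x_1,x_2,p_1,p_2)\mapsto(\eta x_1,\ \eta'x_2,\ p_1/\eta,\ p_2/\eta').
\]
It is solvable and preserves $\lambda$. Since $\eta\eta'=-1$, the last generator sends $h$ to $-h$, and the subgroup preserving $h$ is $A_0$.

The functions $(x_1,x_2,\log p_1)$ and $h$ identify $Q$ with $\R^3\times\R$, and $A$ acts freely, properly and cocompactly on the first factor. So $N=\{|h|<\delta\}/A$ is an interval bundle over the closed aspherical three-manifold $Z=\{h=0\}/A$, and
\[
N\setminus Z=\{0<h<\delta\}/A_0=C_\delta .
\]
Gluing one copy of $(N,c\,d\lambda)$ to each end of $X$ gives $M$, and (1) and (2) follow.

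Up to homotopy $C_\delta\to N$ is a connected double cover, so it is injective on real cohomology. The Mayer--Vietoris sequence now gives the injectivity in (3). The last assertion holds because $\chi(N)=\chi(C_\delta)=0$.
\end{proof}

We call $M$ the \emph{closure} of $X$. Our first family comes from congruence subgroups. Let $k$ be an odd positive multiple of $3$ and let $\fa_k=(\epsilon^k-1)$. Since $\epsilon^3-1=2\epsilon$, we have $\fa_3=(2)$ and $\fa_k\subset(2)$. Let $\Gamma_k\subset PSL_2(\OO)$ be the image of the principal congruence subgroup of level $\fa_k$. It acts on $\HH^2$ through $g\mapsto(g,g')$. For the standard facts on Hilbert modular groups used below we refer to \cite{Hi}.

\begin{proposition}\label{hilbert}
The quotient $X_k=\Gamma_k\backslash\HH^2$ is a cusped symplectic manifold. Its closure $M_k$ has the following properties.
\begin{enumerate}
\item $M_k$ is aspherical, and $\Gamma_k$ and the groups $\pi_1(N_i)$ inject into $\pi_1(M_k)$.
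\item $b_1(M_k)=0$; in particular $M_k$ has the strong Lefschetz property.
\item $M_k$ is symplectically hyperbolic.
\item $\chi(M_k)=[PSL_2(\OO):\Gamma_k]/15$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g=1+2b$ have determinant one, with $b$ an integral matrix. Then $\frac12\tr g=1-2\det b$ is a non-zero algebraic integer. So $|\tr g|\geq2$ or $|\tr g'|\geq2$, and $g$ has no fixed point in $\HH^2$ unless $g=\pm1$. Hence $\Gamma_k$ acts freely.

The stabilizer of $\infty$ in $\Gamma_k$ consists of the maps $z\mapsto u^2z+a$, with $a\in\fa_k$ and $u$ a unit congruent to $1$ modulo $\fa_k$. The squares $u^2$ form a subgroup of $\langle\epsilon^2\rangle$ containing $\epsilon^{2k}$. It is therefore generated by $\epsilon^{2j}$ with $j$ dividing $k$, and $j$ is odd. So the stabilizer is a group of the form $A_0$.

For a cusp $\xi\in\mathbb P^1(F)$ choose $g\in SL_2(\OO)$ with $g\xi=\infty$, and put $h_\xi=h\circ g$ and $\lambda_\xi=g^*\lambda$. These do not depend on the choice of $g$. By reduction theory, for small $\delta$ the sets $\{h_\xi<\delta\}$ are pairwise disjoint, and the complement of their union is compact modulo $\Gamma_k$. As $\Gamma_k$ is normal in $PSL_2(\OO)$, every end of $X_k$ is a copy of $C_\delta$. Thus $X_k$ is cusped.

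The closure is a graph of aspherical spaces whose edge maps are injective on $\pi_1$. This gives (1) by \cite{SW}. The group $\Gamma_k$ is an irreducible lattice in $PSL_2(\R)^2$, so it has finite abelianization \cite{Ma}, and (2) follows from Lemma \ref{close}(3). Part (4) follows from the same lemma and Siegel's formula $\chi(X_k)=2\zeta_F(-1)[PSL_2(\OO):\Gamma_k]$, where $\zeta_F(-1)=1/30$.

It remains to prove (3). If $(c,d)$ is the bottom row of $g$, then $h_\xi=h\,|cz_1+d|^2|c'z_2+d'|^2$. Hence
\[
\lambda_\xi-\lambda=df_\xi,\qquad f_\xi=2\arg(cz_1+d)+2\arg(c'z_2+d').
\]
We may choose the branches so that $|f_\xi|\leq4\pi$. Let $\kappa$ be a smooth function equal to $1$ on $[0,\delta/2]$ and to $0$ on $[3\delta/4,\infty)$, and set
\[
\theta=\lambda+\sum_\xi d\bigl(\kappa(h_\xi)f_\xi\bigr).
\]
The terms of the sum have disjoint supports. The forms $\lambda$, $\lambda_\xi$ and $d\log h_\xi$ all have the same constant norm in the Poincar\'e metric. So $\theta$ is a bounded primitive of $d\lambda$, and $\theta=\lambda_\xi$ on $\{h_\xi\leq\delta/2\}$.

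By (1), each component of the preimage of $X_k$ in $\widetilde M_k$ is a copy of $\HH^2$. Put $\theta$ on each of these copies. On the preimage of $\{|h|<\delta/2\}\subset N_i$ put the pull-back of the form $\lambda$ of Lemma \ref{close}(2). These forms agree on overlaps and define a primitive of $\widetilde\omega$. Over the compact sets $\{|h|\leq\delta/2\}\subset N_i$ it is a pull-back, hence bounded. The rest of $M_k$ is a relatively compact part of $X_k$, on which the Poincar\'e metric is comparable with any metric on $M_k$. So the primitive is bounded there too.
\end{proof}

For the second family we need a special case of a theorem of Nori.

\begin{theorem}[{\cite[Proposition 3.27]{No}}]\label{nori}
Let $D$ and $E$ be curves meeting transversally on a smooth projective surface $P$, with $D$ smooth and irreducible and $D^2>0$. Then the kernel of $\pi_1(P\setminus(D\cup E))\to\pi_1(P\setminus E)$ is abelian, and its centralizer has finite index.
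\end{theorem}

We also use that the singularity $x^2+y^3+z^7+xyz=0$ is the Hilbert modular cusp with $\fa=\OO$ and $\eta=\epsilon$. That is, the singular point has a punctured neighbourhood biholomorphic to the corresponding $C_\delta$. Indeed, both singularities are resolved by a nodal rational curve of self-intersection $-1$, and this determines the germ; see \cite{Hi,Kr,La}.

\begin{proposition}\label{double}
Let $S$ be a product of two closed Riemann surfaces of genus at least two, and let $\omega_S$ be the product of the hyperbolic area forms. There is a cusped manifold $X$ with one end, whose closure $(M,\omega)$ admits a smooth map $f:M\to S$ of degree two with the following properties.
\begin{enumerate}
\item $[\omega]=f^*[\omega_S]$.
\item $f$ maps $\pi_1(X)$ onto $\pi_1(S)$ with finite kernel, and $\pi_1(N_1)$ has finite image in $\pi_1(M)$.
\item $b_1(M)=b_1(S)$, and $M$ has the strong Lefschetz property.
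\item $M$ is symplectically hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed in four steps.

\emph{Step 1: the complex surface.} Choose coordinates $(y,z)$ at a point $p\in S$ and put $\gamma=y^3+z^7-\frac14y^2z^2$. This germ has an isolated singularity, so it is determined up to coordinate change by its $m$-jet for some $m$. Let $L$ be a high power of an ample line bundle, trivialized near $p$. Let $s$ be a general section of $L^2$ having the same $m$-jet at $p$ as $\gamma$. By Bertini's theorem the curve $B=\{s=0\}$ is irreducible and smooth away from $p$.

Let $\pi:\overline X=\{x^2+s=0\}\to S$ be the associated double cover, inside the total space of $L$. Its only singular point lies over $p$. Completing the square shows that it is the singularity $x^2+y^3+z^7+xyz=0$. Let $X$ be the smooth part of $\overline X$. Its end is biholomorphic to $C_\delta$.

\emph{Step 2: the symplectic form.} Fix a Hermitian norm on $L$. For small $t>0$ the form $\pi^*\omega_S+t\,dd^c|x|^2$ is K\"ahler on a neighbourhood of $\overline X$ in $L$. Let $\omega_0$ be its restriction to $X$. Write $\omega_S=dd^cu_S$ near $p$. After shrinking $\delta$ we have $\omega_0=dd^cu$ on $C_\delta$, where $u=\pi^*u_S+t|x|^2$ is bounded.

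With $\kappa$ as in the previous proof, the form $\omega_0+2c\,dd^c(\kappa(h)\log h)$ is K\"ahler on $X$ for small $c>0$. On $\{h\leq\delta/2\}$ it has the potential $u_1=u+2c\log h$. The function $u_2=c\log h-R$ is also strictly plurisubharmonic. For a large constant $R$ we have $u_2<u_1-1$ near $h=\delta/2$, while $u_2>u_1+1$ once $h$ is small enough. Replace $u_1$ by a regularized maximum of $u_1$ and $u_2$. We obtain a K\"ahler form
\[
\omega=\omega_0+dd^cv
\]
on $X$, where $v$ is smooth and $u+v=c\log h-R$ near the end. There $\omega=c\,d\lambda$, so $X$ is cusped. Let $M$ be its closure.

\emph{Step 3: the class.} Let $\kappa_S$ be a cut-off function supported in the domain of $u_S$ and equal to $1$ on a closed ball $V$ around $p$. Then $\omega_S'=\omega_S-dd^c(\kappa_Su_S)$ vanishes on $V$. Choose a smooth map $r:S\to S$ which is the identity outside $V$, maps $V$ into $V$, and is constant near $p$. It is homotopic to the identity, and $r^*\omega_S'=\omega'_S$.

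The map $r\circ\pi$ is constant near the end of $X$, so it extends to a smooth map $f:M\to S$ of degree two. On $X$ we have
\[
\omega-f^*\omega_S'=d\beta,\qquad \beta=d^c\bigl(\pi^*(\kappa_Su_S)+t|x|^2+v\bigr).
\]
Near the end $\beta=c\lambda$, so $\beta$ extends smoothly to $M$. This proves (1).

The universal cover of $S$ is $\HH^2$, and a lift $\widetilde f:\widetilde M\to\HH^2$ has bounded differential. So $\widetilde f^*\lambda$ is a bounded primitive of the lift of $f^*\omega_S$. By (1) the forms $\omega$ and $f^*\omega_S$ differ by an exact form on the compact manifold $M$. This proves (4).

\emph{Step 4: the fundamental group.} Let $P\to S$ be an embedded resolution of $B$, with exceptional curve $E$ and strict transform $D$. The difference $B^2-D^2$ depends only on $\gamma$, so $D^2>0$ when $L$ is a sufficiently high power. Put $G=\pi_1(S\setminus B)$. The kernel $K$ of $G\to\pi_1(S)$ is generated by the conjugates of a meridian $\mu$ of $B$. By Theorem \ref{nori}, $K$ is abelian and $\mu$ has finitely many conjugates. So the subgroup $K^2$ of squares has finite index in $K$.

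Let $G_0\subset G$ be the subgroup of index two defined by $\pi$. The meridians of the ramification curve are the conjugates of $\mu^2$, so $\pi_1(X)=G_0/K^2$. The kernel of $\pi_1(X)\to\pi_1(S)$ is therefore finite. This map is onto because $\mu\in K\setminus G_0$. The end of $X$ maps into a ball in $S$, so $A_0$ has finite image in $\pi_1(X)$. Now (2) follows from Lemma \ref{close}(1).

By (2), the composite $H^1(S,\R)\to H^1(M,\R)\to H^1(X,\R)$ is an isomorphism. The second arrow is injective by Lemma \ref{close}(3), so $f^*$ is an isomorphism on $H^1$. For $a,b\in H^1(S,\R)$,
\[
\int_Mf^*a\cup f^*b\cup[\omega]=2\int_Sa\cup b\cup[\omega_S].
\]
The right-hand side is non-degenerate because $S$ is K\"ahler. By Poincar\'e duality this proves (3).
\end{proof}

\section{A remark on the spectrum of the universal cover}\label{spectrum}

All metrics on $\widetilde M$ are lifted from the closed manifold $M$. By the Hodge decomposition, zero lies outside the spectrum of the Laplacian on $L^2$ $k$-forms if and only if
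\begin{equation}\label{gap}
\ker d_k=\im d_{k-1}\quad\text{and}\quad\im d_k\text{ is closed}.
\end{equation}
In that case we say that $\widetilde M$ has a \emph{gap in degree $k$}. Condition (\ref{gap}) does not depend on the metric. The next lemma is part of \cite[Proposition 3.12]{TZ}; we include the short proof.

\begin{lemma}\label{TZlemma}
If a symplectically hyperbolic manifold $M$ of dimension $2n$ has the $L^2$ Lefschetz property, then $\widetilde M$ has a gap in degree $n-1$.
\end{lemma}

\begin{proof}
Let $\theta$ be a bounded primitive of $\widetilde\omega$. For a closed $L^2$ form $\alpha$ we have $\widetilde\omega\wedge\alpha=d(\theta\wedge\alpha)$, with $\theta\wedge\alpha\in L^2$. So the map (\ref{L2L}) is zero. If it is an isomorphism for $k=n-1$, then $H^{n-1}_{(2)}=H^{n+1}_{(2)}=0$. In particular $d_n$ has closed range, and so has its adjoint. As $\widetilde M$ is complete, $d_n^*=\pm*d_{n-1}*$. Hence $d_{n-1}$ has closed range, and (\ref{gap}) holds for $k=n-1$.
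\end{proof}

\begin{proposition}\label{nogap}
Let $M$ be the closure of a cusped manifold $X$. Suppose that the image of $\pi_1(X)$ in $\pi_1(M)$ is not amenable.
\begin{enumerate}
\item $\widetilde M$ has no gap in degree one.
\item If $\pi_1(N_1)$ has finite image in $\pi_1(M)$, then $\widetilde M$ carries a non-zero $L^2$ harmonic one-form.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the same $\delta$ for all ends, and a metric on $M$ which is locally a product on the sets $\{|h|\leq\delta/2\}\subset N_i$. Let $X'$ be the complement in $M$ of the sets $\{|h|<\delta/4\}$. It is a compact deformation retract of $X$. Let $\widetilde X'$ be its preimage in $\widetilde M$. Throughout, $C$ denotes a constant independent of the functions involved.

We first claim that every smooth compactly supported function $u$ on $\widetilde M$ satisfies
\begin{equation}\label{poincare}
\|u\|_{L^2(\widetilde X')}\leq C\|du\|_{L^2(\widetilde X')}.
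\end{equation}
Each component of $\widetilde X'$ is a regular cover of $X'$ with non-amenable deck group $\Pi$. Choose a connected, relatively compact open set $\Omega$ in this component, with Lipschitz boundary, whose translates cover the component. Let $a(g)$ be the mean of $u$ over $g\Omega$, and let $T$ be the finite generating set of elements $\tau\in\Pi$ with $\tau\Omega\cap\Omega\neq\emptyset$. The Poincar\'e inequality on $\Omega$ gives, on this component,
\[
\|u\|^2\leq C\Bigl(\sum_g|a(g)|^2+\|du\|^2\Bigr),\qquad
\sum_{g\in\Pi,\,\tau\in T}|a(g\tau)-a(g)|^2\leq C\|du\|^2 .
\]
Since $\Pi$ is not amenable, $\sum|a(g)|^2\leq C\sum|a(g\tau)-a(g)|^2$. Summing over the components proves (\ref{poincare}).

Now let $\widetilde Z$ be a component of the preimage of $Z_1$. It is two-sided because $\widetilde M$ is simply connected. So it has a neighbourhood $\widetilde Z\times(-\delta,\delta)$ with second coordinate $h$. Let $\rho(h)$ be a smooth function equal to $0$ for $h\leq-\delta/4$ and to $1$ for $h\geq\delta/4$. For a smooth compactly supported function $\varphi$ on $\widetilde Z$ put $\alpha_\varphi=\varphi\,d\rho$. This is a compactly supported one-form on $\widetilde M$ which vanishes on $\widetilde X'$, and
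\begin{equation}\label{small}
\|d\alpha_\varphi\|\leq C\|d\varphi\|_{L^2(\widetilde Z)}.
\end{equation}

Let $u$ be as above and put $\beta=\alpha_\varphi-du$. On $\widetilde X'$ we have $du=-\beta$, so $\|u\|_{L^2(\widetilde X')}\leq C\|\beta\|$ by (\ref{poincare}). For $z\in\widetilde Z$ and $\delta/4\leq t\leq\delta/2$,
\[
\varphi(z)=u(z,t)-u(z,-t)+\int_{-t}^t\beta(\partial_h)(z,h)\,dh,
\]
and the points $(z,\pm t)$ lie in $\widetilde X'$. Square this identity and integrate over $z$ and $t$. We get $\|\varphi\|\leq C\|\beta\|$. Compactly supported functions are dense in the domain of $d_0$, so
\begin{equation}\label{far}
\|\varphi\|_{L^2(\widetilde Z)}\leq C\operatorname{dist}(\alpha_\varphi,\im d_0).
\end{equation}

If there were a gap in degree one, (\ref{gap}) would give $\operatorname{dist}(\alpha,\im d_0)\leq C\|d\alpha\|$ for all $\alpha$ in the domain of $d_1$. Together with (\ref{small}) and (\ref{far}) this yields $\|\varphi\|\leq C\|d\varphi\|$ for all $\varphi$. But $\widetilde Z$ is a regular cover of the closed manifold $Z_1$ with solvable, hence amenable, deck group. By Brooks' theorem \cite{Br}, no such inequality holds on it. This proves (1).

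Under the hypothesis of (2), $\widetilde Z$ is compact and we may take $\varphi=1$. Then $\alpha_\varphi$ is closed, and by (\ref{far}) it is not in the closure of $\im d_0$. Its harmonic part is therefore non-zero.
\end{proof}

\section{Examples that the strong Lefschetz property does not imply the $L^2$ Lefschetz property}\label{examples}

We begin in dimension four.

\begin{example}\label{exA}
Let $M_k$ be as in Proposition \ref{hilbert}. It is aspherical, symplectically hyperbolic and strong Lefschetz. The non-amenable group $\Gamma_k$ injects into $\pi_1(M_k)$. So by Proposition \ref{nogap}(1) there is no gap in degree one.

On the other hand, the $L^2$ harmonic forms on $\widetilde M_k$ all have degree two. To see this we use the standard properties of $L^2$ Betti numbers \cite{Lu}. Lattices in the same Lie group have proportional $L^2$ Betti numbers \cite{Ga}. Comparing $\Gamma_k$ with a product of two surface groups gives $b_1^{(2)}(\Gamma_k)=0$. The groups $A_0$ and $\pi_1(N_i)$ are infinite and amenable, so all their $L^2$ Betti numbers vanish. Since all these groups inject into $\pi_1(M_k)$, the Mayer--Vietoris sequence gives
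\[
b_1^{(2)}(M_k)\leq b_1^{(2)}(\Gamma_k)+\sum_i\bigl(b_1^{(2)}(\pi_1(N_i))+b_0^{(2)}(A_0)\bigr)=0 .
\]
The group $\pi_1(M_k)$ is infinite, so $b_0^{(2)}(M_k)=0$. Degrees three and four follow by duality.
\end{example}

The first member of this family is very small. The group $\Gamma_3$ has index $|SL_2(\mathbb F_4)|=60$, so $\chi(M_3)=4$ and $b_2(M_3)=2$. The two Poincar\'e forms $dp_i\wedge dx_i$ extend to closed forms on $M_3$. Each has square zero, and their product is a volume form. Thus $M_3$ has the real cohomology ring of $S^2\times S^2$.

\begin{example}\label{exB}
Let $M$ be as in Proposition \ref{double}. It is symplectically hyperbolic and strong Lefschetz. The image of $\pi_1(X)$ in $\pi_1(M)$ surjects onto $\pi_1(S)$, so it is not amenable. The image of $\pi_1(N_1)$ is finite. By Proposition \ref{nogap}(2), $\widetilde M$ carries a non-zero $L^2$ harmonic one-form.
\end{example}

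To pass to dimension $2n$, let $\Sigma$ be a closed surface of genus two with its hyperbolic area form, and replace a four-manifold $M$ by $M\times\Sigma^{n-2}$. The product is symplectically hyperbolic, since bounded primitives add. It is strong Lefschetz, since that property says that multiplication by $[\omega]$ and the grading extend to a representation of $\mathfrak{sl}_2$, and representations can be tensored. It is aspherical if $M$ is.

For a product metric, the Laplacian is the sum of the Laplacians of the factors. The hyperbolic plane carries non-zero $L^2$ harmonic forms in degree one and in no other degree. Hence the universal cover of $M\times\Sigma^{n-2}$ has non-zero $L^2$ harmonic forms in degree $k+n-2$ exactly when $\widetilde M$ has them in degree $k$. Moreover, if zero is in the spectrum on one-forms on $\widetilde M$, then it is in the spectrum on $(n-1)$-forms on the product.

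The index of $\Gamma_k$ is at least $|\OO/\fa_k|$, which tends to infinity with $k$. So infinitely many of the manifolds $M_k\times\Sigma^{n-2}$ are distinguished by their Euler characteristics. Example \ref{exA} and Lemma \ref{TZlemma} now give our first theorem.

\begin{theorem}\label{main1}
For every $n\geq2$ there are infinitely many pairwise homotopy inequivalent closed aspherical symplectic manifolds $M$ of dimension $2n$ such that:
\begin{enumerate}
\item $M$ is symplectically hyperbolic and has the strong Lefschetz property;
\item every non-zero $L^2$ harmonic form on $\widetilde M$ has degree $n$;
\item zero is in the spectrum of the Laplacian on $L^2$ $(n-1)$-forms on $\widetilde M$.
\end{enumerate}
In particular $M$ does not have the $L^2$ Lefschetz property.
\end{theorem}

In Example \ref{exB} the first Betti number can be made arbitrarily large by varying $S$. The proof of Lemma \ref{TZlemma} shows that the Lefschetz maps vanish on reduced $L^2$ cohomology as well. This gives our second theorem.

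\begin{theorem}\label{main2}
For every $n\geq2$ there are infinitely many pairwise homotopy inequivalent closed symplectic manifolds $M$ of dimension $2n$ such that:
\begin{enumerate}
\item $M$ is symplectically hyperbolic and has the strong Lefschetz property;
\item $\widetilde M$ carries a non-zero $L^2$ harmonic form of degree $n-1$.
\end{enumerate}
In particular the Lefschetz map from degree $n-1$ to degree $n+1$ is not injective on either the reduced or the unreduced $L^2$ cohomology of $\widetilde M$.
\end{theorem}

\end{document}
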